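\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textsc{Hoeffding Decompositions without Exchangeability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X=(X_1,\dots,X_n)$ take values in a product of standard Borel spaces and have a positive density with respect to the product of its marginals. No symmetry is assumed. We prove that, if $n\geq5$ and $\X$ does not split into two independent subvectors, then $\X$ is Hoeffding decomposable exactly when it belongs to one of four explicit families: P\'olya urns and zero-field Ising chains or rings (both with independent marks), and two further families that we call books and networks. The statement fails for $n=4$. With two or three colours, only the first two families occur. For continuous densities on compact connected spaces we obtain a classification for every $n$. The exchangeable problem of El-Dakkak and Peccati [2006] is a special case.

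\textbf{Key words. }Hoeffding Decompositions; Functional ANOVA; P\'olya Urns; Ising Model; Markov Random Fields.

\textbf{AMS 2020 classifications: }60E05; 62H05; 60G09; 60K35
\end{abstract}

\section{Introduction, notation and statements}

A square integrable function of independent random variables is a sum of completely degenerate kernels, and kernels of different orders are uncorrelated. This is the \textsl{Hoeffding}, or \textsl{ANOVA}, \textsl{decomposition} (Hoeffding [1948], Efron and Stein [1981]). The same holds for a few dependent models, notably sampling without replacement (see Bloznelis and G\"otze [2001]) and P\'olya urns (Peccati [2004]). Such models are called \textsl{Hoeffding decomposable}.

For general dependent variables, the existence and uniqueness of an expansion into degenerate kernels have been much studied, largely because of their role in sensitivity analysis: see Stone [1994], Hooker [2007], Chastaing \textit{et al.} [2012], Il Idrissi \textit{et al.} [2023] and Ferrere \textit{et al.} [2026]. In these expansions two terms are guaranteed to be orthogonal only when their sets of variables are nested. The variance of a statistic is then no longer the sum of the contributions of the different orders.

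In this paper we find \textsl{all Hoeffding decomposable laws with a positive density, apart from irreducible blocks of three or four variables}. The state spaces are arbitrary, and the variables need not be exchangeable or identically distributed.

\subsection{Preliminaries}

Write $[n]=\{1,\dots,n\}$ and call its elements \textsl{sites}. Let $X_i$ take values in a standard Borel space $D_i$, with law $\nu_i$, and set $\X_A=(X_i:i\in A)$. Our standing assumption on $\X=\X_{[n]}$ is:

\begin{description}
\item[(P)] The law of $\X$ has a strictly positive density $p$ with respect to $\nu_1\otimes\dots\otimes\nu_n$.
\end{description}

\noindent For finite $D_i$ this says that every configuration has positive probability. Marginal and conditional densities, written $p(x_A)$ and $p(x_A\mid x_B)$, are always relative to products of the $\nu_i$. In particular $p(x_i)=1$. Identities between functions hold almost everywhere, the values of a function are its essential values, and points are chosen outside the null sets given by Fubini's theorem.

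For $B\subset[n]$, the \textsl{completely degenerate kernels} on $B$ form the space
\begin{equation*}
\Xi(B)=\left\{\varphi\in L^2(\X_B):\ \E[\varphi\mid\X_{B\setminus i}]=0\text{ for all }i\in B\right\},
\end{equation*}
with $\Xi(\emptyset)=\mathbb{R}$. This is the orthogonal complement of $\sum_{i\in B}L^2(\X_{B\setminus i})$ in $L^2(\X_B)$. By induction, the spaces $\Xi(B)$, $B\subset A$, span a dense subspace of $L^2(\X_A)$. Let $H_k$ be the closed span of the $\Xi(B)$ with $|B|=k$.

\bigskip

\textbf{Definition A.} The vector $\X$ is \textsl{Hoeffding decomposable} if $H_0,\dots,H_n$ are mutually orthogonal, so that $L^2(\X)=H_0\oplus\dots\oplus H_n$.

\bigskip

Peccati [2004] introduced this notion for symmetric statistics of exchangeable sequences. We check in Section \ref{S:rem} that the two definitions agree for such sequences on a finite set. Our starting point is the following result, which is not used in the proofs.

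\bigskip

\textsc{Theorem 0} (El-Dakkak and Peccati [2006, Th. 1]). \textit{Among the non-deterministic infinite exchangeable sequences with two values, the Hoeffding decomposable ones are the i.i.d. sequences and the P\'olya sequences.}

\bigskip

The closest later results that we know also concern exchangeable sequences.

\begin{description}
\item[(F1)] El-Dakkak and Peccati [2008] treat finitely many colours for a special class of de Finetti measures. El-Dakkak \textit{et al.} [2014] give a combinatorial criterion under (P). Extending an example of Hill \textit{et al.} [1987], they also show that from three colours on there are decomposable sequences which are neither i.i.d. nor P\'olya.

\item[(F2)] Linear prediction rules characterize Dirichlet priors (Diaconis and Ylvisaker [1979]). Sariev and Savov [2023a, 2023b] describe the exchangeable sequences whose predictions are driven linearly by a fixed probability kernel. On countable spaces these are Dirichlet mixtures of laws with disjoint supports.
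\end{description}

\subsection{Main results}

Call $\X$ \textsl{irreducible} if it cannot be split into two independent non-empty subvectors. Every vector splits into independent irreducible blocks, and by Proposition \ref{P:add} below it is decomposable if and only if each block is. Every pair is decomposable.

We say that $\X$ is a \textsl{marked version} of a discrete vector $\mathbf{Y}$ if $Y_i=c_i(X_i)$ for measurable maps $c_i$, and $p$ is a function of $(c_1(x_1),\dots,c_n(x_n))$. Equivalently, given $\mathbf{Y}$, the $X_i$ are independent and the law of $X_i$ depends only on $i$ and $Y_i$. A \textsl{spin} is a two-valued function $w$ with mean $0$ and variance $1$. It satisfies $w^2=1+\tau w$, where $\tau=\E w^3$. The next definitions are understood up to a permutation of the sites, and all parameters are subject to $p>0$.

\bigskip

\textbf{Definition B.} $\X$ is of \textsl{P\'olya type} if it is a marked version of a vector $\mathbf{Y}$ with
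\begin{equation}
\Pb(Y_{m+1}=c\mid Y_1,\dots,Y_m)=\frac{q(c)+\delta\,\#\{l\leq m:Y_l=c\}}{1+m\delta},\qquad0\leq m<n. \label{polya}
\end{equation}
Here $q$ is a positive probability on a countable set of at least two colours, $\delta\neq0$, and $q(c)+(n-1)\delta>0$ for all $c$.

\bigskip

\textbf{Definition C.} $\X$ is of \textsl{Ising type} if it is a marked version of a vector in $\{-1,1\}^n$ whose law is proportional to
\begin{equation*}
\exp\Big(h_1\sigma_1+\sum_{i<n}J_i\sigma_i\sigma_{i+1}+h_n\sigma_n\Big)\quad\text{or to}\quad\exp\Big(\sum_{i<n}J_i\sigma_i\sigma_{i+1}+J_n\sigma_n\sigma_1\Big),
\end{equation*}
with real coefficients and all $J_i\neq0$.

\bigskip

In the third family, $X_1$ and $X_2$ are two draws from an urn whose composition is set by the remaining, independent, variables.

\bigskip

\textbf{Definition D.} For $k=3,\dots,n$, take a spin $w_k$ on $D_k$ and numbers $\gamma_k^+>0>\gamma_k^-$. Let $c_1,c_2$ map $D_1,D_2$ to the colours $(k,\pm)$ and possibly one more colour $0$, both with law $q$. Suppose that, for some $\delta\in(-1,0)$, all $k$ and both signs,
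\begin{equation}
\gamma_k^++\gamma_k^-=\E w_k^3,\qquad q(k,\pm)\,\gamma_k^\pm(\gamma_k^\mp-\gamma_k^\pm)=\delta. \label{bookpar}
\end{equation}
Put $a_{(k,\pm)}=1+\gamma_k^\pm w_k(x_k)$ and $a_0=1$. We call $\X$ a \textsl{book}, with \textsl{pages} $3,\dots,n$, if
\begin{equation}
p=\frac{a_c}{1+\delta}\Big(a_d+\frac{\delta\,\mathbf{1}_{c=d}}{q(c)}+\eta(x_1,x_2)\Big),\qquad c=c_1(x_1),\ d=c_2(x_2), \label{book}
\end{equation}
where $\eta$ is centred in each variable and vanishes unless $c=d=0$.

\bigskip

For example, one can take fair signs $w_k$, $\gamma_k^\pm=\pm\gamma$ with $0<\gamma<1/2$, $q$ uniform on the colours $(k,\pm)$, and $\delta=-\gamma^2/(n-2)$.

The last family involves one special law of three variables. A \textsl{wing} is a density
\begin{equation}
p(x,y,z)=\big(1+\theta f(y)g(z)\big)\big(1+s(x)f(y)+t(x)g(z)\big), \label{wing}
\end{equation}
where $f,g$ are spins, $0<|\theta|<1$, and $s,t$ are centred functions such that
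\begin{equation}
t\,(s+\theta t-\theta\beta)=s\,(t+\theta s-\theta\alpha)=0. \label{wingpar}
\end{equation}
The constants are defined by $\alpha+\theta\beta=\E f^3$ and $\beta+\theta\alpha=\E g^3$. Thus $(s,t)$ has at most four values. For example, take $\theta=-1/2$, a small $\alpha=\beta\neq0$, give equal mass to $(\alpha,0)$, $(0,\alpha)$, $(-\alpha,-\alpha)$, and the remaining mass to $(0,0)$.

\bigskip

\textbf{Definition E.} Consider a family of two- or three-element sets $e\subset[n]$, called \textsl{pieces}, any two of which share at most one site. Give each piece a positive density $p_e$ with marginals $\nu_i$, $i\in e$, arbitrary if $|e|=2$ and a wing if $|e|=3$. The \textsl{port} of $e$ at $i\in e$ is the set of $x\in D_i$ for which $p_e(x\mid\cdot)$ is not identically $1$. We call $\X$ a \textsl{network} if the ports at each site are disjoint and $p=\prod_ep_e(x_e)$.

\bigskip

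In a network, the value of each variable selects at most one piece in which it interacts.

\begin{theorem}\label{T:main}
Let $\X$ be irreducible and satisfy (P), with $n\geq5$. The following are equivalent:
\begin{enumerate}
\item $\X$ is Hoeffding decomposable;
\item $\X$ is of P\'olya type, of Ising type, a book or a network.
\end{enumerate}
\end{theorem}

For continuous densities no restriction on $n$ is needed.

\begin{theorem}\label{T:cont}
Let each $D_i$ be a compact connected metric space, let $\nu_i$ have full support, and let $p$ be continuous and everywhere positive. Then $\X$ is Hoeffding decomposable if and only if
\begin{equation*}
p=\prod_{i<j}\big(1+\kappa_{ij}(x_i,x_j)\big),
\end{equation*}
where the kernels $\kappa_{ij}(x,y)=\kappa_{ji}(y,x)$ are continuous and centred in each variable, and $\kappa_{ij}(x,y)\,\kappa_{ik}(x,z)=0$ for distinct $i,j,k$.
\end{theorem}

\textbf{Remarks.} (I) In Theorem \ref{T:cont} one has $1+\kappa_{ij}=p(x_i,x_j)$. Hence a vector with a positive real-analytic density on a compact box is decomposable only when it consists of independent pairs and singletons.

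(II) Laws with zeros or singular parts, such as samples from a Dirichlet process with diffuse base measure, violate (P) and are not covered. Outside Theorem \ref{T:cont}, we do not list the irreducible solutions with three or four sites.

\bigskip

Section \ref{S:lem} turns decomposability into a property of conditional densities and studies one pair of sites given all the others. Section \ref{S:proof} assembles this local information and proves both theorems. Section \ref{S:rem} treats small alphabets, exchangeable sequences and the case $n=4$.

\section{Ancillary lemmas}\label{S:lem}

A function $u(x_A)$ is \textsl{additive} if $u=\sum_{k\in A}u_k(x_k)$. The components $u_k$ are defined modulo constants, and $\supp u$ is the set of $k$ for which $u_k$ is not constant. Let $\Delta_ku$ be the increment of $u$ when $x_k$ is replaced by a second value $x_k'$. Then $u$ is additive if and only if $\Delta_k\Delta_lu=0$ for all $k\neq l$. By (P), convergence in probability is the same as convergence in the product measure. Hence increments, and additivity, pass to limits in probability.

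\begin{lemma}\label{L:el}
(i) If $u,v$ are non-constant additive functions and $uv$ is additive, then $\supp u=\supp v$, and this set has at most two elements. If $u=v$, it has one element.

(ii) Let $\mu$ be a positive measure, and let $\phi,\psi$ be measurable, with $\psi$ not $\mu$-a.e. zero. There are at most two real numbers $v$ such that $\phi+v\psi>0$ a.e. and $\int(\phi+v\psi)^{-1}\dd\mu=1$.
\end{lemma}

\begin{proof}
Additivity of $uv$ means that
\begin{equation}
\Delta_ku\,\Delta_lv+\Delta_kv\,\Delta_lu=0,\qquad k\neq l. \label{mixed}
\end{equation}
If $k\in\supp u\setminus\supp v$, this makes $v$ constant. So the supports agree. For distinct $k,l$ in the common support, (\ref{mixed}) gives $\Delta_kv=\lambda_k\Delta_ku$ and $\Delta_lv=\lambda_l\Delta_lu$, with constants $\lambda_k=-\lambda_l\neq0$. This is impossible for three indices, and for two if $u=v$. Part (ii) holds because the integral is strictly convex in $v$.
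\end{proof}

\begin{proposition}\label{P:add}
Under (P), the following are equivalent:
\begin{enumerate}
\item $\X$ is Hoeffding decomposable;
\item $p(x_i\mid x_A)$ is additive in $x_A$ whenever $i\notin A$;
\item $p(x_i\mid x_{[n]\setminus i})$ is additive in $x_{[n]\setminus i}$ for every $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking mixed differences shows that $p(x_i\mid x_A)$ is additive if and only if $\E[f(X_i)\mid\X_A]$ is additive for all bounded $f$. It is then additive for every $f$ for which it is finite.

$1\Rightarrow2$. Since $f(X_i)\in H_0\oplus H_1$, its conditional expectation given $\X_A$ is orthogonal to $\Xi(B)$ for $B\subset A$, $|B|\geq2$. So it lies in the closed span of the $\Xi(B)$ with $B\subset A$, $|B|\leq1$, and is additive.

$2\Rightarrow1$. Let $U_k(A)$ be the span of the products $\prod_{l\in B}f_l(X_l)$, with $f_l$ bounded, $B\subset A$ and $|B|\leq k$. A bounded additive function has bounded components, so $\E[\,\cdot\mid\X_{A\setminus i}]$ maps $U_k(A)$ into $U_k(A\setminus i)$. By iteration, $\E[\,\cdot\mid\X_A]$ maps $U_k([n])$ into $U_k(A)$, which is orthogonal to $\Xi(A)$ when $|A|>k$. Finally, $H_k$ lies in the closure of $U_k([n])$.

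$3\Rightarrow2$. The projections $\E[\,\cdot\mid\X_{[n]\setminus l}]$ preserve bounded additive functions. The powers of a finite product of orthogonal projections converge strongly to the projection on the intersection of their ranges (Halperin [1962]). If $l$ runs over $[n]\setminus A$, this intersection is $L^2(\X_A)$, by (P). The implication $2\Rightarrow3$ is trivial.
\end{proof}

For the rest of this section $\X$ is decomposable. The components of a non-negative integrable additive function are bounded below, hence integrable. We can therefore write
\begin{equation}
p(x_i\mid x_{[n]\setminus i})=1+\sum_{k\neq i}r_{ik}(x_i,x_k), \label{rik}
\end{equation}
with $r_{ik}$ centred in its second variable. Integrating (\ref{rik}) shows that $r_{ik}\geq-1$, so that $r_{ik}$ is integrable, and that it is also centred in its first variable. Let $V_i$ be the space of bounded functions on $D_i$ modulo constants, and define $R_{ki}:V_i\to V_k$ by $R_{ki}f=\int f(x)\,r_{ik}(x,\cdot)\dd\nu_i(x)$. Modulo constants,
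\begin{equation*}
\E[f(X_i)\mid\X_{[n]\setminus i}]=\sum_{k\neq i}(R_{ki}f)(X_k).
\end{equation*}

Let $G$ be the graph on $[n]$ in which $i\sim j$ when $X_i$ and $X_j$ are conditionally dependent given the other variables. This is equivalent to $R_{ji}\neq0$, and to $\Delta_i\Delta_j\log p\not\equiv0$. Write $N(i)$ for the set of neighbours of $i$. We use two standard consequences of (P) (see Besag [1974]). The conditional densities (\ref{rik}) determine the law. Moreover, $p$ is a product of functions indexed by the cliques of $G$ (the Hammersley--Clifford theorem, whose proof by M\"obius inversion works from almost every base point). In particular, $\X$ is irreducible if and only if $G$ is connected.

Call a triple $(j,i,k)$ of distinct sites \textsl{active} if $R_{ki}R_{ij}\neq0$. This implies $j\sim i\sim k$. It is also symmetric in $j$ and $k$. Indeed, put $\tilde f=f(X_i)-\E[f(X_i)\mid\X_{[n]\setminus i}]$, and give $V_i$ the inner product $[f,f']_i=\E[\tilde f\tilde f']$. For $f\in V_i$ and $g\in V_j$,
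\begin{equation*}
[f,R_{ij}g]_i=-\E[\tilde f\tilde g]=[R_{ji}f,g]_j ,
\end{equation*}
so $R_{ji}R_{ik}$ is the adjoint of $R_{ki}R_{ij}$.

\bigskip

We now fix an edge $ij$, put $Z=\X_{[n]\setminus\{i,j\}}$, and study the canonical correlations of $(X_i,X_j)$, in the sense of Lancaster [1958], conditionally on $Z$. The point is that they do not depend on the value of $Z$.

For a function $f$ of $X_i$ alone or of $X_j$ alone, write $\pi f=\E[f\mid Z]$. This function is additive, and we denote its components by $\pi_kf$. Let $\Hs_i$ be the space of functions on $D_i$, modulo constants, with $\|f\|^2=\E\Var(f\mid Z)<\infty$, and define $\Hs_j$ likewise. The map $f\mapsto f-\pi f$ identifies $\Hs_i$ with a subspace of $L^2(\X)$. This subspace is closed, because limits in probability preserve the form $f(X_i)+\phi(Z)$. Truncation shows that $V_i$ is dense in $\Hs_i$. Each $\pi_k$ is continuous, in the sense that convergence in $\Hs_i$ implies convergence in measure of the increments of $\pi_kf$.

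For $f\in V_i$ we have $\E[f-\pi f\mid X_j,Z]=R_{ji}f-\pi R_{ji}f$. So $R_{ji}$ extends to a contraction $K:\Hs_i\to\Hs_j$, its adjoint $K^*$ extends $R_{ij}$, and
\begin{gather}
\Cov(f,g\mid Z)=\Cov(Kf,g\mid Z)=\Cov(f,K^*g\mid Z),\quad f\in\Hs_i,\ g\in\Hs_j, \label{cov}\\
R_{ki}=\pi_k-\pi_kK\ \text{ on }V_i,\qquad R_{kj}=\pi_k-\pi_kK^*\ \text{ on }V_j. \label{Rpi}
\end{gather}
Put $T=K^*K$. It has no eigenvalue $1$, since $\|Kf\|=\|f\|$ would make $f(X_i)$ a function of $(X_j,Z)$, hence a constant. Let $M_i$ and $M_j$ be the closures of the ranges of $K^*$ and $K$. Write $K=UT^{1/2}$, with $U:M_i\to M_j$ unitary. By (\ref{cov}),
\begin{equation*}
\Cov(Tf,f'\mid Z)=\Cov(Kf,Kf'\mid Z)=\Cov(f,Tf'\mid Z).
\end{equation*}
The symmetry between the outer terms passes to polynomials in $T$, and by strong limits to bounded Borel functions of $T$. Hence, almost surely,
\begin{align}
\Cov(f,f'\mid Z)&=0&&\text{for $f,f'$ in orthogonal spectral subspaces of $T$}, \label{orth}\\
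\Var(Uf\mid Z)&=\Var(f\mid Z)&&\text{for }f\in M_i. \label{var}
\end{align}
The conditional expectations $\pi(ff')$, $\pi(f^2)$ and $\pi((Uf)^2)$ are additive. Therefore, in these two situations respectively,
\begin{equation}
\pi f\cdot\pi f'\quad\text{and}\quad(\pi f+\pi Uf)(\pi f-\pi Uf)\quad\text{are additive}. \label{key}
\end{equation}
The same holds with $i$ and $j$ interchanged. Finally, define
\begin{equation*}
S_i=\{k:\pi_k\neq0\text{ on }M_i\},\quad S_j=\{k:\pi_k\neq0\text{ on }M_j\},\quad S=S(ij)=S_i\cup S_j,
\end{equation*}
and call the edge \textsl{scalar with parameter} $\rho$ if $\pi K=\rho\pi$ on $\Hs_i$ and $\pi K^*=\rho\pi$ on $\Hs_j$.

\begin{lemma}\label{L:edge}
(a) $k\in S$ if and only if $(j,i,k)$ or $(i,j,k)$ is active.

(b) If $S_i\neq\emptyset$, then $N(i)\subset S\cup\{j\}$. If $S_i=\emptyset\neq S$, then $S=\{k\}$ for some $k$, both $(j,i,k)$ and $(i,j,k)$ are active, and $N(j)=\{i,k\}$.

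(c) If $N(j)=\{i\}$, then $|S|\leq1$.

(d) If $S=\emptyset$, the edge is scalar with $\rho=0$. If $|S|\geq3$, it is scalar with $0<|\rho|<1$.
\end{lemma}

\begin{proof}
A real vector space is not a finite union of proper subspaces. In particular, in any linear space of additive functions, some element has a support containing all the others. We use this without further mention.

(a) By (\ref{Rpi}),
\begin{equation}
R_{ki}R_{ij}=\pi_kK^*-\pi_kKK^*,\qquad R_{kj}R_{ji}=\pi_kK-\pi_kK^*K. \label{RR}
\end{equation}
Both vanish if $k\notin S$. If both vanish, then $\pi_k(1-T)K^*=0$. The range of $(1-T)K^*$ is dense in $M_i$, so $k\notin S_i$. Likewise $k\notin S_j$.

(b) Suppose that $\pi f$ is non-constant for some $f\in M_i$. By (\ref{key}) and Lemma \ref{L:el}, $\supp\pi f'\subset S_i$ for all $f'\in\ker T$. So for $k\notin S$ the map $\pi_k$ vanishes on $\Hs_i$ and on $M_j$, and (\ref{Rpi}) gives $R_{ki}=0$.

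If $S_i=\emptyset$, then $(\pi g)^2$ is additive for all $g\in M_j$, by (\ref{key}). Hence $|S_j|\leq1$. If $S_j=\{k\}$, the operators in (\ref{RR}) are $-\pi_kKK^*$ and $\pi_kK$, and both are non-zero. The first assertion, applied to $j$, gives $N(j)=\{i,k\}$.

(c) Here $\pi=\pi K^*$ on $\Hs_j$, so $S_j\subset S_i$. By (\ref{cov}), $\pi Kf\cdot\pi g-\pi f\cdot\pi K^*g$ is additive. This says that $\pi(T-1)f\cdot\pi K^*g$ is additive. The ranges of $T-1$ and $K^*$ are dense in $\Hs_i$ and $M_i$. Passing to the limit in (\ref{mixed}), we find that $(\pi f)^2$ is additive for all $f\in M_i$. Thus $|S_i|\leq1$.

(d) The first claim is immediate. Let $|S|\geq3$. For $f\in M_i$ outside finitely many proper subspaces, the supports of $\pi f+\pi Uf$ and $\pi f-\pi Uf$ together cover $S$. By (\ref{key}) and Lemma \ref{L:el}, one of these two functions is constant. Hence $\pi U=\varepsilon\pi$ on $M_i$, for a fixed sign $\varepsilon$, and $S_i=S_j=S$.

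In the same way, for each spectral projection $P$ of $T$, one of $\pi P$ and $\pi(1-P)$ vanishes. Repeated bisection of $[0,1]$ and the continuity of $\pi$ give $\pi=\pi P_\lambda$, where $P_\lambda$ projects on a single eigenspace. As $S_i\neq\emptyset$, we have $0<\lambda<1$. Therefore $\pi K=\varepsilon\pi T^{1/2}=\rho\pi$, with $\rho=\varepsilon\sqrt\lambda$. For $g=Uf\in M_j$ we get $\pi K^*g=\pi T^{1/2}f=\rho\pi g$. On $\ker K^*$ the map $\pi$ vanishes, again by (\ref{key}) and Lemma \ref{L:el}.
\end{proof}

For a scalar edge, (\ref{Rpi}) shows that $R_{ki}$ and $R_{kj}$ are the restrictions of $(1-\rho)\pi_k$ to $V_i$ and $V_j$. Consequently
\begin{equation}
R_{kj}R_{ji}=\rho R_{ki},\qquad R_{ki}R_{ij}=\rho R_{kj}. \label{scalar}
\end{equation}
If $\rho\neq0$, it follows from Lemma \ref{L:edge}(a) that
\begin{equation}
N(i)\setminus\{j\}=N(j)\setminus\{i\}=S. \label{twins}
\end{equation}
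The next lemma produces the colours of the urns.

\begin{lemma}\label{L:col}
Let $ij$ be scalar with $|\rho|<1$. For $x\in D_i$ and $y\in D_j$, put $a_x(z)=p(x\mid z)$, $b_y(z)=p(y\mid z)$ and $\kappa=\rho+r_{ij}$. Then $r_{ji}(y,x)=r_{ij}(x,y)$, and
\begin{equation}
p(x,y\mid z)=a_x(z)\big((1-\rho)\,b_y(z)+\kappa(x,y)\big). \label{pair}
\end{equation}

(i) If $\rho=0$, then $\kappa(x,y)=0$ unless $a_x=b_y=1$.

(ii) If $\rho\neq0$, the maps $x\mapsto a_x$ and $y\mapsto b_y$ have the same discrete law $q$, whose atoms we call colours. One has $\kappa(x,y)=0$ when $x,y$ have different colours, and $\kappa(x,y)=\rho/q(c)$ when they have the same colour $c$ and $c$ is a non-constant function of $z$.
\end{lemma}

\begin{proof}
Since $R_{ki}=(1-\rho)\pi_k$, we have $p(x\mid y,z)=(1-\rho)a_x(z)+\kappa(x,y)$. Similarly $p(y\mid x,z)=(1-\rho)b_y(z)+\kappa'(x,y)$, where $\kappa'(x,y)=\rho+r_{ji}(y,x)$. Bayes' formula gives $\kappa\,b_y(z)=\kappa'a_x(z)$, and averaging over $Z$ gives $\kappa=\kappa'$. This proves (\ref{pair}), and shows that $\kappa(x,y)=0$ unless $a_x=b_y$ in the separable space $L^1(Z)$. Up to a null set, $\{a_x=b_y\}$ is a countable union of blocks
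\begin{equation*}
C\times C'=\{x:a_x=a\}\times\{y:b_y=a\},\qquad\nu_i(C)\,\nu_j(C')>0.
\end{equation*}
Every row and column integral of $\kappa$ equals $\rho$. If $\rho\neq0$, the sets $C$ therefore cover $D_i$, the sets $C'$ cover $D_j$, and integrating over a block gives $\nu_i(C)=\nu_j(C')$.

For both (i) and (ii), it remains to show that $\kappa$ is constant on a block whose function $a$ is non-constant. Note that $0<a\leq1/\nu_i(C)$. Choose $k\in\supp a$, fix the other coordinates $z'$ of $z$, and put $m_l=\E[a(Z)^l\mid z']$, so that $m_2>m_1^2$. On the block, (\ref{pair}) gives
\begin{equation*}
\E\Big[\frac1{a(X_k,z')}\,\Big|\,x,y,z'\Big]=\frac{(1-\rho)m_1+\kappa(x,y)}{(1-\rho)m_2+m_1\kappa(x,y)},
\end{equation*}
with a positive denominator. The right side is strictly increasing in $\kappa$. By Proposition \ref{P:add}, the left side has the form $\phi(x)+\psi(y)$. If $\phi(x)>\phi(x')$, then $\kappa(x,\cdot)>\kappa(x',\cdot)$ on $C'$, although both have integral $\rho$. So $\phi$ is constant, and so is $\psi$.
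\end{proof}

Our last lemma identifies the wings.

\begin{lemma}\label{L:wing}
Let $(X_1,X_2,X_3)$ be decomposable, with $(2,1,3)$ active. Suppose that $p(x\mid\cdot,\cdot)=1$ for a set of $x\in D_1$ of positive measure. Then $p$ is a wing. Conversely, every wing is decomposable.
\end{lemma}

\begin{proof}
Write $(X,Y,Z)$ for the three variables, $h=p(y,z)$, and $p(x\mid y,z)=1+s_x(y)+t_x(z)$ as in (\ref{rik}). Put $u_x=\E[s_x(Y)\mid Z]$ and $w_x=\E[t_x(Z)\mid Y]$. Then
\begin{equation}
a_x:=p(y\mid x)=1+s_x+w_x,\qquad b_x:=p(z\mid x)=1+t_x+u_x. \label{ab}
\end{equation}
On the set in the statement, $p(y\mid x,z)=h$. By additivity, $p(y\mid x,z)-h$ is therefore a function $\kappa_x(y)$, for almost every $x$. Likewise $p(z\mid x,y)-h=\kappa'_x(z)$. Dropping the index $x$, these relations read
\begin{equation}
h\,\big(s(y)-u(z)\big)=\kappa(y)\,b(z),\qquad h\,\big(t(z)-w(y)\big)=\kappa'(z)\,a(y). \label{cauchy}
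\end{equation}
They also show that the operators $K,K^*$ of the pair $(Y,Z)$ are the ordinary conditional expectations between $Y$ and $Z$. The norms of $\Hs_2,\Hs_3$ are equivalent to the standard deviation, by the hypothesis on $x$.

\textsl{The kernel $h$ has finite rank.} The operator $R_{31}R_{12}\neq0$ has kernel $\int\kappa_x(y)t_x(z)\dd\nu_1(x)$. So $s_x\neq0$ and $t_x\neq0$ on a set of $x$ of positive measure. Fix such an $x$.

If $u=0$, integrating (\ref{cauchy}) in $z$ gives $\kappa=s$, so $h=b(z)$ wherever $s(y)\neq0$. Similarly, if $w=0$, then $h=a(y)$ wherever $t(z)\neq0$. If both held, we would have $s(y)=t(z)$ whenever both are non-zero, which is impossible for centred functions. So assume, by symmetry, that $u\neq0$. Then $u$ is non-constant, $\kappa$ vanishes nowhere, and
\begin{equation}
h=\frac{\kappa(y)\,b(z)}{s(y)-u(z)}. \label{hC}
\end{equation}
Integrating in each variable shows that $\kappa$ is a function of $s$, and that $b$, hence $t$, is a function of $u$. If $w=0$, then $h(\cdot,z)$, hence $u$, hence $t$, would be constant on $\{t\neq0\}$. Thus $w\neq0$ as well, and (\ref{cauchy}) gives
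\begin{equation*}
\big(s(y)-u(z)\big)\frac{\kappa'(z)}{b(z)}=\big(t(z)-w(y)\big)\frac{\kappa(y)}{a(y)}.
\end{equation*}
Taking two points $z$ with different values of $t$, we get $\kappa/a=\ell(s)$ and $w\kappa/a=\ell_1(s)$, with $\ell,\ell_1$ affine. The display is now an identity between affine functions of $s$, and evaluating it at $s=u(z)$ gives $t\,\ell(u)=\ell_1(u)$. Put $Q(v)=(1+v)\ell(v)+\ell_1(v)$. By (\ref{ab}), $\kappa=Q(s)$ and $b\,\ell(u)=Q(u)$. Integrating (\ref{hC}) in $y$, we see that every value of $u$ is a zero of
\begin{equation*}
F(v)=Q(v)\int\frac{Q(s)}{s-v}\dd\nu_2-\ell(v).
\end{equation*}
Since $h>0$, the function $s$ avoids the open interval $I$ between the essential bounds of $u$. On $I$ we have $F'''(v)=6\int Q(s)^2(s-v)^{-4}\dd\nu_2>0$. So $u$ has finitely many values, and $h$ is bounded and of finite rank.

\textsl{The non-zero eigenvalues of $T=K^*K$ are simple.} Choose $v_0\in I$, and put $\sigma=1/(s-v_0)$ and $\bar u=u-v_0$. Up to positive factors in each variable, $h$ is $1/(1-\sigma\bar u)$, with $\sigma\bar u<1$. By Cauchy's determinant formula, all minors of this kernel at increasing arguments are positive. Take whichever of $\sigma,\bar u$ has fewer values. On its functions, the product of the two conditional expectations is a finite matrix with all minors positive, by the Cauchy--Binet formula. Such a matrix has distinct positive eigenvalues (Gantmacher and Krein [2002]). The claim follows, since $K^*K$ and $KK^*$ have the same non-zero eigenvalues, with multiplicities.

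\textsl{Reduction to spins.} We have seen that $u_x\neq0$ on a set of positive measure. So there is an eigenfunction $f$ of $T$, with mean $0$, variance $1$ and eigenvalue $\theta^2>0$, such that $\int s_xf\dd\nu_2$ is not a.e. zero. Put $g=Kf/\theta$, $m_x=\E[f\mid x]$ and $n_x=\E[g\mid x]$. By (\ref{var}), $\Var(f\mid x)=\Var(g\mid x)=:\mu_x>0$, whence $\int m_x^2\dd\nu_1=\int n_x^2\dd\nu_1$. These integrals are positive, because $m_x-\theta n_x=(1-\theta^2)\int s_xf\dd\nu_2$.

The eigenvalue is simple, so (\ref{orth}) shows that the linear forms $\Cov(f,\cdot\mid x)$ are all proportional. One of them is $\Cov(f,\cdot)$. Therefore
\begin{equation*}
a_x(y)\big(f(y)-m_x\big)=\mu_xf(y).
\end{equation*}
Hence $f$ vanishes nowhere and $a_x=\mu_x/(1-m_x/f)$. Since $\int a_x(y)\dd\nu_1(x)=1$, Lemma \ref{L:el}(ii) shows that $f$ is a spin, and then $a_x=1+m_xf$. In the same way $g$ is a spin and $b_x=1+n_xg$.

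Equations (\ref{ab}) determine the centred functions $s_x,t_x$, because a stationary Markov operator with a positive kernel fixes only the constants in $L^1$. They have a solution with $s_x\in\mathbb{R}f$ and $t_x\in\mathbb{R}g$. By (\ref{hC}), $h$ is now a function of $(f,g)$, so $h=1+\theta fg$. This is (\ref{wing}).

\textsl{The equations (\ref{wingpar}).} For any density (\ref{wing}) one has $m_x=s+\theta t$, $n_x=t+\theta s$ and $\E[fg\mid x]=\theta(1+s\,\E f^3+t\,\E g^3)$. It follows that
\begin{equation*}
\Cov(f,g\mid x)-\theta\Var(f\mid x)=-(1-\theta^2)\,t\,(s+\theta t-\theta\beta),
\end{equation*}
and symmetrically for $g$. So (\ref{wingpar}) says that the regressions of $g$ on $f$ and of $f$ on $g$, given $x$, both have slope $\theta$. In our situation this holds by (\ref{cov}). Conversely, it makes $p(y\mid x,z)$ and $p(z\mid x,y)$ additive, while $p(x\mid y,z)$ is additive by (\ref{wing}).
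\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:cont}}\label{S:proof}

Step 1 proves the implication $2\Rightarrow1$ of Theorem \ref{T:main}. In Steps 2--5, $\X$ is decomposable, $G$ is connected and $n\geq5$. If some edge has $|S|\geq3$, we obtain an urn (Step 2) or a book (Step 3). Otherwise, an active triple outside every triangle forces an Ising model (Step 4), and in the remaining case $\X$ is a network (Step 5). Step 6 proves Theorem \ref{T:cont}.

\bigskip

\textbf{Step 1.} We check condition 3 of Proposition \ref{P:add}. Marks do not affect it. For urns it follows from (\ref{polya}) and exchangeability. For Ising laws, the conditional mean at a site with two neighbours $\sigma,\sigma'$ is $\tanh(J\sigma+J'\sigma')$. This is an odd function of two signs, hence linear. An end of a chain has only one neighbour.

For a book, (\ref{bookpar}) implies $\sum_\pm q(k,\pm)\gamma_k^\pm=0$, so $\sum_cq(c)a_c=1$. Integrating (\ref{book}) in $x_2$ thus gives $a_c$, and $p/a_c$ is additive in the variables other than $x_2$. The case of $x_1$ is symmetric. For a page $k$, put $\gamma_c=\gamma_k^\pm$ if $c=(k,\pm)$, and $\gamma_c=0$ otherwise. Let $\tau=\E w_k^3$. If $c,d$ are both colours of page $k$, expanding with $w_k^2=1+\tau w_k$ shows that $a_c(a_d+\delta\mathbf{1}_{c=d}/q(c))$ is a multiple of $1+(\gamma_c+\gamma_d)w_k$ exactly when
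\begin{equation}
\gamma_c+\gamma_d=\tau\quad(\text{if }c\neq d),\qquad\delta=q(c)\,\gamma_c(\tau-2\gamma_c)\quad(\text{if }c=d). \label{page}
\end{equation}
These are the conditions (\ref{bookpar}). So, for all $c,d$, the conditional density of $X_k$ is $1+(\gamma_c+\gamma_d)w_k$, which is additive.

For a network, disjointness of the ports gives
\begin{equation}
\prod_{e\ni i}p_e(x_i\mid x_{e\setminus i})=1+\sum_{e\ni i}\big(p_e(x_i\mid x_{e\setminus i})-1\big). \label{net}
\end{equation}
This has integral $1$ in $x_i$, so it is the conditional density of $X_i$. It is additive by Lemma \ref{L:wing}. Note also that integrating $\prod_ep_e$ in $x_i$ replaces each $p_e$ by a marginal, whose ports are no larger. Hence $\prod_ep_e$ is automatically a probability density with marginals $\nu_i$.

\bigskip

\textbf{Step 2.} Suppose that $S=S(ij)$ has at least three elements. By Lemma \ref{L:edge}(d), relations (\ref{scalar}) and (\ref{twins}) hold with $\rho\neq0$. Let $k\in S$. The triple $(j,i,k)$ is active, so $S(ik)\neq\emptyset$. Lemma \ref{L:edge}(b), for the edge $ik$, leaves two possibilities.
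\begin{itemize}
\item $N(k)=\{i,j\}$.
\item $S(ik)\supset N(i)\setminus\{k\}$. Then $|S(ik)|\geq3$, and (\ref{twins}) gives $N(k)\cup\{k\}=S\cup\{i,j\}$.
\end{itemize}
If the second occurs for one $k$, every site of $S$ has degree at least $3$, so it occurs for all $k$. In both cases $[n]=S\cup\{i,j\}$, by connectedness. The first case is treated in Step 3.

In the second case $G$ is complete. Repeating the argument with $(k,i)$ in place of $(i,j)$, we find that every edge is scalar, with a parameter $\rho_{ij}\neq0$. Thus
\begin{equation}
R_{kj}R_{ji}=\rho_{ij}R_{ki}\qquad\text{for all distinct }i,j,k. \label{cocycle}
\end{equation}
It follows that neither the kernel of $R_{ji}$ nor the range of $R_{ij}$ depends on $j$.

Consider the colours given by Lemma \ref{L:col} for the edge $ij$. If a bounded function $f$ on $D_i$ has mean zero on each colour, then $\pi f=0$. Hence $R_{ki}f=0$ for $k\neq i,j$, and so $R_{ji}f=0$. Therefore $\kappa$ depends on $x$, and likewise on $y$, only through the colour. Thus $\kappa=\rho_{ij}/q(c)$ on every diagonal block, including that of a constant colour. In other words,
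\begin{equation*}
R_{ji}=\rho_{ij}L_{ji}P_i,
\end{equation*}
where $P_i$ is conditional expectation given the colour, and $L_{ji}$ transports functions of the colour from $D_i$ to $D_j$. The range of $R_{ij}$ consists of the bounded functions of the colour. So the partition of $D_i$ into colours does not depend on $j$.

By (\ref{cocycle}), $L_{ik}L_{kj}L_{ji}$ acts on centred functions of the colour as the scalar $\varepsilon=\rho_{ik}/\rho_{jk}$. A cyclic permutation of $i,j,k$ gives a conjugate operator, hence the same scalar. The three ratios have product $1$, so $\varepsilon^3=1$ and $\varepsilon=1$. Thus all $\rho_{ij}$ equal one number $\rho$, and the colours can be labelled consistently at all sites. If $Y_i$ is the colour of $X_i$, then (\ref{rik}) becomes
\begin{equation*}
p(x_i\mid x_{[n]\setminus i})=1-(n-1)\rho+\frac{\rho}{q(Y_i)}\,\#\{j\neq i:Y_j=Y_i\}.
\end{equation*}
There are at least two colours, so positivity gives $1-(n-1)\rho>0$. With $\delta=\rho/(1-(n-1)\rho)$, it also gives $q(c)+(n-1)\delta>0$. These are the conditional densities of a marked version of (\ref{polya}), so $\X$ is of P\'olya type.

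\bigskip

\textbf{Step 3.} Suppose that $N(k)=\{i,j\}$ for all $k\in S$. Write $a_c(z)$ for the function representing a colour $c$ in Lemma \ref{L:col}. Put $u_c=q(c)a_c$ and $\delta=\rho/(1-\rho)\neq0$. For non-constant colours $c,d$, the density $p(x,y\mid z)$ is a positive multiple of $u_c(u_d+\delta\mathbf{1}_{c=d})$. Since $\sum_cu_c=1$, each $k\in S$ belongs to $\supp a_c$ for at least two colours.

We claim that each $a_c$ depends on at most one site. Suppose that it depends on $k$ and $l$, and let $d$ be another non-constant colour. As $k\not\sim l$, the quantity $\Delta_k\Delta_l\log p(x,y\mid z)=-\Delta_k\Delta_l\log p(z)$ does not depend on $(x,y)$. Put $\Lambda(u)=|\Delta_k\Delta_l\log u|$. Comparing the pairs $(c,c)$, $(c,d)$ and $(d,d)$ gives
\begin{equation*}
\Lambda(u_c+\delta)=\Lambda(u_d),\qquad\Lambda(u_d+\delta)=\Lambda(u_c).
\end{equation*}
At the four points involved, a positive additive function $u$ has values $m\pm s\pm t$, and
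\begin{equation*}
\Lambda(u)=\left|\log\frac{m^2-(s+t)^2}{m^2-(s-t)^2}\right|.
\end{equation*}
This is zero if $st=0$, and strictly decreasing in $m$ otherwise. Choose the points so that $st\neq0$ for $u_c$. If $\delta>0$, we obtain
\begin{equation*}
\Lambda(u_c)>\Lambda(u_c+\delta)=\Lambda(u_d)\geq\Lambda(u_d+\delta)=\Lambda(u_c).
\end{equation*}
If $\delta<0$, the inequalities are reversed. This proves the claim. It follows that $\log p(z)$ is additive, so the $X_k$, $k\in S$, are independent.

Fix $k$. Let $c,d$ be colours depending on $x_k$, and let $e$ be a colour depending on another site. Given the colours $(e,e)$, $(c,e)$ and $(e,d)$ at $i,j$, the conditional density of $X_k$ is $1$, $a_c$ and $a_d$ respectively. By additivity, there are constants $m_{cd}>0$ with
\begin{equation}
a_c\big(a_d+\delta\mathbf{1}_{c=d}/q(c)\big)=m_{cd}\,(a_c+a_d-1). \label{acd}
\end{equation}
For $d=c$ this is a quadratic equation for $a_c$. So $a_c=1+\gamma_cw_k$, with a spin $w_k$ and $\gamma_c\neq0$. For $d\neq c$ it reads $a_d(a_c-m_{cd})=m_{cd}(a_c-1)\neq0$. So $a_d$ is a function of $a_c$, and the same spin serves for all colours depending on $x_k$.

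Now (\ref{acd}) is equivalent to (\ref{page}). The numbers $\gamma_c$ are distinct and any two of them have sum $\tau$, so exactly two colours depend on $x_k$. Their coefficients have opposite signs, because $\sum_cu_c=1$. Thus (\ref{bookpar}) holds and $\delta<0$, while $1+\delta=1/(1-\rho)>0$. On the block of the constant colour $0$, if there is one, put $\eta=(\kappa-\rho/q(0))/(1-\rho)$. Then (\ref{pair}) is (\ref{book}), and $\X$ is a book.

\bigskip

\textbf{Step 4.} From now on $|S(ij)|\leq2$ for every edge. Call $ij$ \textsl{full} if $N(i)\cup N(j)=S(ij)\cup\{i,j\}$. This union then has at most four sites. Lemma \ref{L:edge}(b) implies:

\begin{description}
\item[$(*)$] If $ij$ is not full and $S(ij)\neq\emptyset$, then $S(ij)=\{k\}$, both $(j,i,k)$ and $(i,j,k)$ are active, and $i$ or $j$ has degree $2$.
\end{description}

In this step, suppose that some $(j,i,k)$ is active with $j\not\sim k$. By $(*)$, the edges $ij$ and $ik$ are full. We show that $i$ has degree $2$.

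Let $l$ be a third neighbour of $i$. Then $S(ij)=\{k,l\}$, $S(ik)=\{j,l\}$ and $N(i)=\{j,k,l\}$. By Lemma \ref{L:edge}(c), $N(j)=N(k)=\{i,l\}$. Since $n\geq5$, the site $l$ has a fourth neighbour, and no edge at $l$ is full. Neither $i$ nor $l$ has degree $2$, so $S(il)=\emptyset$. Hence $(j,i,l)$ and $(j,l,i)$ are inactive. As $l\in S(ij)$, the triple $(i,j,l)$ must be active, so $i\in S(jl)$. But then $(*)$ makes $(j,l,i)$ active, a contradiction.

Thus $N(i)=\{j,k\}$. By fullness, $j$ has at most one neighbour $j'\neq i$, and $j'\in S(ij)$. Here $j'\neq k$, so $j'\not\sim i$, and $(i,j,j')$ is active. We can therefore repeat the argument in both directions. It follows that $G$ is a path or a cycle, and that all triples of consecutive sites are active. In particular, $p=\prod_{i\sim j}\psi_{ij}(x_i,x_j)$.

Take consecutive sites $i,j,k$, with coordinates $x,y,z$. Condition on the other coordinates, and omit them from the notation. For the edge $ij$ we have $R_{ki}=0$, that is, $\pi_k=\pi_kK$. By (\ref{RR}), activity then forces $\pi_k\neq0$ on $\Hs_i$. So $X_i$ and $X_k$ are dependent, and we can choose $x,x'$ such that $v(z)=p(z\mid x)/p(z\mid x')$ is non-constant. Put $r(y)=p(y\mid x)/p(y\mid x')$. By the Markov property, $p(y\mid x,z)=p(y\mid x',z)\,r(y)/v(z)$. By additivity, the difference of these two conditional densities is a function $\kappa(y)$. Hence
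\begin{equation*}
p(y\mid x,z)\big(r(y)-v(z)\big)=\kappa(y)\,r(y).
\end{equation*}
Since $v$ is non-constant, $\kappa$ vanishes nowhere, and $r(y)-v(z)$ has the sign of $\kappa(y)$. Integrating $p(y\mid x,z)=|\kappa|\,r/|r-v|$ in $y$ and using Lemma \ref{L:el}(ii), we find that $v$ has two values. Moreover, up to factors in one variable,
\begin{equation*}
\psi_{jk}(y,z)=|r(y)-v(z)|^{-1},\qquad\text{where}\quad r(y)=\mathrm{const}\cdot\psi_{ij}(x,y)/\psi_{ij}(x',y).
\end{equation*}
Up to such factors, then, $\psi_{jk}$ depends on $x_k$ only through a two-valued function. Also, if $\psi_{ij}$ depends on $x_j$ only through some function, then so does $\psi_{jk}$.

Every site is an end of some triple, and the argument applies in both directions. So there are maps $\sigma_i:D_i\to\{-1,1\}$ such that, up to factors in one variable, $\psi_{ij}=\exp(J_{ij}\sigma_i\sigma_j)$, with $J_{ij}\neq0$. Thus $\X$ is a marked version of an Ising law on $G$, with some fields $h_i$. At a site with two neighbours, $\tanh(h_i+J\sigma+J'\sigma')$ must be additive. Its mixed difference is
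\begin{equation*}
\frac{2\sinh2h_i}{\cosh2h_i+\cosh2(J+J')}-\frac{2\sinh2h_i}{\cosh2h_i+\cosh2(J-J')},
\end{equation*}
which vanishes only if $h_i=0$. So $\X$ is of Ising type.

\bigskip

\textbf{Step 5.} In the remaining case every active triple spans a triangle, so $S(ij)$ consists of common neighbours of $i$ and $j$.

First, $|S(ij)|\leq1$. Indeed, suppose that $S(ij)=\{k,l\}$. The edge is full, so $i$ and $j$ have degree $3$. Since $n\geq5$, one of $k,l$, say $k$, has a neighbour outside $\{i,j,k,l\}$. The edges $ik$ and $jk$ are then not full and have no end of degree $2$. By $(*)$, $S(ik)=S(jk)=\emptyset$. By Lemma \ref{L:edge}(a), this contradicts $k\in S(ij)$.

Now let $(j,i,k)$ be active. If $i$ has a neighbour outside the triangle, then $ij$ and $ik$ are not full, so $j$ and $k$ have degree $2$. If not, then one of $j,k$, say $j$, has such a neighbour. By $(*)$, $(i,j,k)$ is active, and the previous case applies with $j$ in the middle. So every active triple lies in a triangle of the following kind: two sites $j,k$ have degree $2$, the third site $i$ has further neighbours, and $(j,i,k)$ is active. Take as pieces these triangles and all edges outside them. The latter have $S=\emptyset$, and two pieces share at most one site.

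For a piece $e=\{i,j\}$, put $p_e=1+r_{ij}$. By Lemma \ref{L:col}(i), if $r_{ij}(x,\cdot)\neq0$, then $a_x=1$ and $p(x\mid x_{[n]\setminus i})=1+r_{ij}(x,x_j)$. So $p_e>0$, and $r_{ik}(x,\cdot)=0$ for all $k\neq j$ whenever $x$ is in the port of $e$.

For a triangle $e=\{i,j,k\}$ as above, let $p_e$ be the density of $\X_e$, and put $W=\X_{[n]\setminus e}$. By Lemma \ref{L:edge}(b), $S_i=\emptyset$ for the edge $ij$. Hence, for $g\in V_j$ and modulo constants,
\begin{equation*}
\E[g\mid X_k,W]=R_{kj}g+\E[R_{ij}g\mid X_k,W]=R_{kj}g.
\end{equation*}
So $X_j$ is independent of $W$ given $X_k$, and symmetrically. By (P), the pair $(X_j,X_k)$ is independent of $W$. Write (\ref{rik}) as $1+\xi+\zeta$, with $\xi=r_{ij}+r_{ik}$ and $\zeta$ a function of $(x_i,W)$. Given $X_i$, the pair $(X_j,X_k)$ is also independent of $W$, by the shape of $G$. Thus, for fixed $x_i$, the function $1+\xi+\zeta$ is a product of a function of $(x_j,x_k)$ and a function of $W$. As $\xi$ and $\zeta$ are centred, one of them vanishes. Averaging over $W$ gives $p_e(x_i\mid x_j,x_k)=1+\xi$. So the port of $e$ at $i$ is disjoint from the other ports at $i$, and these have positive measure. The vector $\X_e$ has the same kernels $r$ as $\X$, so $(j,i,k)$ is active for it. By Lemma \ref{L:wing}, $p_e$ is a wing.

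All ports at a site are thus disjoint. By (\ref{net}), $\prod_ep_e$ has the conditional densities (\ref{rik}), so it equals $p$. Hence $\X$ is a network, and Theorem \ref{T:main} is proved.

\bigskip

\textbf{Step 6.} In Theorem \ref{T:cont}, sufficiency follows from Step 1. Conversely, let $\X$ be decomposable and fix an edge $ij$. The kernels $r_{ij}$ are continuous and $\Hs_i$ is $L^2(\nu_i)$ modulo constants. So $T$ is compact, and each eigenspace $E$ with non-zero eigenvalue is a finite-dimensional space of continuous functions. By continuity, (\ref{orth}) holds for every value of $Z$.

Fix $z,z'$, and choose a basis of $E$ that diagonalizes both $\Cov(\cdot,\cdot\mid z)$ and $\Cov(\cdot,\cdot\mid z')$. For $f$ in this basis, (\ref{orth}) shows that $\Cov(f,\cdot\mid z')=\mu\Cov(f,\cdot\mid z)$ on all of $\Hs_i$, for some number $\mu$. That is,
\begin{equation*}
p(x\mid z')\big(f(x)-\pi f(z')\big)=\mu\,p(x\mid z)\big(f(x)-\pi f(z)\big)\qquad\text{for all }x\in D_i.
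\end{equation*}
Since $D_i$ is connected, $f(x)=\pi f(z)$ for some $x$. Hence $\pi f(z')=\pi f(z)$. It follows that $S_i=\emptyset$, and likewise $S_j=\emptyset$. The argument for two-element pieces in Step 5, which uses neither $n\geq5$ nor irreducibility, now gives $p=\prod_{i<j}(1+r_{ij})$ with disjoint ports. This proves Theorem \ref{T:cont}.

\section{Further remarks}\label{S:rem}

\textbf{(I)} A non-empty port has at least two points, because $p_e(x_i\mid\cdot)-1$ is centred in $x_i$. An irreducible network with $n\geq4$ has a site with two non-empty ports, hence with at least four values. In a book, $X_1$ has at least $2(n-2)$ values. This gives the counterpart of Theorem 0 without exchangeability.

\begin{corollary}\label{C:small}
Let $\X$ be irreducible and satisfy (P), with $n\geq5$, and let each $X_i$ take at most three values. Then $\X$ is Hoeffding decomposable if and only if it is of P\'olya or of Ising type.
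\end{corollary}

By Proposition \ref{P:add}, decomposability means that the heat-bath dynamics has additive rates. With two colours, such dynamics are noisy voter models (Granovsky and Madras [1995]), with coefficients of either sign. That the zero-field Ising ring has this property goes back to Glauber [1963]; see also Cox \textit{et al.} [2016]. Corollary \ref{C:small} is a converse to that observation.

\bigskip

\textbf{(II)} Let $(X_n)_{n\geq1}$ be exchangeable, with values in a finite set, and let every $\X_{[n]}$ satisfy (P). Peccati's definition requires that, for each $n$, symmetric $U$-statistics with completely degenerate kernels of different orders be orthogonal. (Those of order at most $k$ span all symmetric $U$-statistics of order $k$.) This clearly follows if every $\X_{[n]}$ satisfies Definition A.

Conversely, assume Peccati's condition, and let $\varphi$ be a symmetric degenerate kernel of order $k$, with $2\leq k\leq n$. Its $U$-statistic on $n+1$ observations is orthogonal to $\sum_{l\leq n+1}f(X_l)$. By degeneracy and exchangeability, $\E[\varphi(\X_{[k]})f(X_{n+1})]=0$. So the symmetric statistic $\E[f(X_{n+1})\mid\X_{[n]}]$ has no component of order $k\geq2$, and it is additive. By Proposition \ref{P:add}, the two definitions agree.

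\begin{corollary}
Such a sequence is Hoeffding decomposable if and only if it is i.i.d., or its directing random measure is $\sum_c\theta_c\,\nu(\cdot\mid C_c)$. Here $\nu$ is the law of $X_1$, $(C_c)$ is a partition of the state space, and $(\theta_c)$ is a Dirichlet vector.
\end{corollary}

\begin{proof}
Sufficiency follows from Step 1. If the sequence is decomposable and not i.i.d., then for all large $n$ the graph of $\X_{[n]}$ has an edge, and by symmetry it is complete. This excludes Ising laws and books. It also excludes networks: all kernels $r_{ij}$ coincide, whereas site $i$ would lie in two pieces with disjoint ports. So $\X_{[n]}$ is of P\'olya type, and $r_{ij}=r_{ik}$ shows that all the maps $c_j$ coincide. The density
\begin{equation*}
p(x_1,x_2)=\frac{1+\delta\,\mathbf{1}_{c(x_1)=c(x_2)}/q(c(x_1))}{1+\delta}
\end{equation*}
determines the partition and $\delta$, which therefore do not depend on $n$. Letting $n\to\infty$ in $q(c)+(n-1)\delta>0$ gives $\delta>0$. The colours thus form a P\'olya sequence with Dirichlet parameters $q(c)/\delta$.
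\end{proof}

Theorem 0 is the case of two points. The examples of El-Dakkak \textit{et al.} [2014] correspond to the partition into one point and its complement, and the laws in the corollary are those met by Sariev and Savov [2023a].

\bigskip

\textbf{(III)} The bound $n\geq5$ is sharp. On $\{-1,1\}^4$ consider the density
\begin{equation*}
p=1+\varepsilon(\sigma_1\sigma_2+\sigma_3\sigma_4)+2\varepsilon(\sigma_1\sigma_3+\sigma_2\sigma_4)+3\varepsilon(\sigma_1\sigma_4+\sigma_2\sigma_3)+d\,\sigma_1\sigma_2\sigma_3\sigma_4.
\end{equation*}
The function $\E[\sigma_4\mid\sigma_1,\sigma_2,\sigma_3]$ is odd, so it is additive once its coefficient of $\sigma_1\sigma_2\sigma_3$ vanishes. This is a linear equation for $d$, whose solution is $O(\varepsilon^2)$. The law is invariant under a transitive group of permutations of the sites, so for small $\varepsilon>0$ it is positive and decomposable. Its regression coefficients equal the correlations up to $O(\varepsilon^2)$, so its graph is complete, and it is neither of Ising type nor a book. Its correlations have three different absolute values, so it is not of P\'olya type. By (I), it is not a network.

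\section*{References}

\begin{description}
\small
\item Besag, J. [1974]. Spatial interaction and the statistical analysis of lattice systems. \textit{J. Roy. Statist. Soc. B} \textbf{36}, 192--236.
\item Bloznelis, M. and G\"otze, F. [2001]. Orthogonal decomposition of finite population statistics and its applications to distributional asymptotics. \textit{Ann. Statist.} \textbf{29}, 899--917.
\item Chastaing, G., Gamboa, F. and Prieur, C. [2012]. Generalized Hoeffding--Sobol decomposition for dependent variables -- application to sensitivity analysis. \textit{Electron. J. Stat.} \textbf{6}, 2420--2448.
\item Cox, J. T., Peres, Y. and Steif, J. E. [2016]. Cutoff for the noisy voter model. \textit{Ann. Appl. Probab.} \textbf{26}. arXiv:1408.5122.
\item Diaconis, P. and Ylvisaker, D. [1979]. Conjugate priors for exponential families. \textit{Ann. Statist.} \textbf{7}, 269--281.
\item Efron, B. and Stein, C. [1981]. The jackknife estimate of variance. \textit{Ann. Statist.} \textbf{9}, 586--596.
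\item El-Dakkak, O. and Peccati, G. [2006]. Hoeffding decompositions and two-colour urn sequences. arXiv:math/0610590.
\item El-Dakkak, O. and Peccati, G. [2008]. Hoeffding decompositions and urn sequences. \textit{Ann. Probab.} \textbf{36}, 2280--2310.
\item El-Dakkak, O., Peccati, G. and Pr\"unster, I. [2014]. Exchangeable Hoeffding decompositions over finite sets: a combinatorial characterization and counterexamples. \textit{J. Multivariate Anal.} \textbf{131}. arXiv:1205.5138.
\item Ferrere, B., Bousquet, N., Gamboa, F. and Loubes, J.-M. [2026]. A structural characterization of generalized functional ANOVA. arXiv:2605.18422.
\item Gantmacher, F. R. and Krein, M. G. [2002]. \textit{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}. AMS Chelsea.
\item Glauber, R. J. [1963]. Time-dependent statistics of the Ising model. \textit{J. Math. Phys.} \textbf{4}, 294--307.
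\item Granovsky, B. L. and Madras, N. [1995]. The noisy voter model. \textit{Stochastic Process. Appl.} \textbf{55}, 23--43.
\item Halperin, I. [1962]. The product of projection operators. \textit{Acta Sci. Math. (Szeged)} \textbf{23}, 96--99.
\item Hill, B. M., Lane, D. and Sudderth, W. [1987]. Exchangeable urn processes. \textit{Ann. Probab.} \textbf{15}, 1586--1592.
\item Hoeffding, W. [1948]. A class of statistics with asymptotically normal distribution. \textit{Ann. Math. Statist.} \textbf{19}, 293--325.
\item Hooker, G. [2007]. Generalized functional ANOVA diagnostics for high-dimensional functions of dependent variables. \textit{J. Comput. Graph. Statist.} \textbf{16}, 709--732.
\item Il Idrissi, M., Bousquet, N., Gamboa, F., Iooss, B. and Loubes, J.-M. [2023]. Hoeffding decomposition of black-box models with dependent inputs. arXiv:2310.06567.
\item Lancaster, H. O. [1958]. The structure of bivariate distributions. \textit{Ann. Math. Statist.} \textbf{29}, 719--736.
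\item Peccati, G. [2004]. Hoeffding-ANOVA decompositions for symmetric statistics of exchangeable observations. \textit{Ann. Probab.} \textbf{32}, 1796--1829.
\item Sariev, H. and Savov, M. [2023a]. Characterization of exchangeable measure-valued P\'olya urn sequences. arXiv:2305.10083.
\item Sariev, H. and Savov, M. [2023b]. Sufficientness postulates for measure-valued P\'olya urn sequences. arXiv:2308.08317.
\item Stone, C. J. [1994]. The use of polynomial splines and their tensor products in multivariate function estimation. \textit{Ann. Statist.} \textbf{22}, 118--171.
\end{description}

\end{document}
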